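\documentclass[10pt,reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ccn}{\mathrm{ccn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Character Covering Numbers of the Symmetric Group and Base Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $n$ and every $k\le n/2$, we bound the covering numbers of the irreducible characters of $S_n$ whose diagrams have no row or column longer than $n-k$. Apart from the rectangle $(n/2,n/2)$ and its conjugate, each has covering number at most the base size of $S_n$ on $k$-subsets, and for $k<n/2$ the partition $(n-k,k)$ attains this bound. The cases $k=1$ and $k=2$ are due to Miller and to Kundu and Velmurugan. We also prove the conjecture of Kundu and Velmurugan on two-row partitions, except for the partition $(3,3)$, where it is false, and we find the constituents of all powers of all hook characters.
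\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. We write $\irr(G)$ for its set of irreducible characters and $c(\chi)$ for the set of irreducible constituents of a character $\chi$. We say that $\chi$ \emph{covers} if $c(\chi)=\irr(G)$. The smallest $t$ for which $\chi^t$ covers is the covering number $\ccn(\chi;G)$, first studied by Arad, Chillag and Herzog (see \cite{ach}). For $\lambda\vdash n$, let $\chi_\lambda$ be the corresponding irreducible character of $S_n$, let $\sigma_\lambda$ be the permutation character on the cosets of the Young subgroup $S_\lambda$, and let $\lambda'$ be the conjugate partition. We call $n-\max\{\lambda_1,\lambda_1'\}$ the \emph{level} of $\lambda$.

\medskip

Zisser (see \cite{zi}) found the largest covering number for the alternating groups. Miller (see \cite{mi}) showed that for $n\ge5$ the largest value of $\ccn(\chi_\lambda;S_n)$ over partitions of level at least $1$ is $n-1$. Kundu and Velmurugan (see \cite[Theorem 1.1]{kv}) showed that over partitions of level at least $2$ it is $\lceil 2(n-1)/3\rceil$; here $n=6$ has to be excluded, as Theorem~\ref{T3} below shows. For arbitrary $\lambda$, Sellke (see \cite{se}) determined the covering number up to a constant factor, proving the analogue for $S_n$ of a conjecture of Liebeck, Shalev and Tiep \cite{lst}. Our main result gives the sharp bound at every level.

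For $1\le k\le n/2$, let $b(n,k)$ be the base size of $S_n$ on $k$-subsets, that is, the least number of $k$-subsets of $\{1,\dots,n\}$ whose stabilizers intersect trivially. These numbers go back to Katona \cite{ka} and are known in all cases (see \cite{dr,ms}). The \emph{weight} of a word in $\{0,1\}^t$ is its number of ones. List the weights of all $2^t$ words as $w_1\le w_2\le\cdots$, and put $w_i=\infty$ for $i>2^t$. Then
\begin{equation}\label{base}
b(n,k)=\min\{t\mid w_1+\dots+w_n\le kt\}.
\end{equation}
For example, $b(n,k)=\lceil 2(n-1)/(k+1)\rceil$ when $n>k(k+1)/2$ (see \cite{cgg}).

\begin{theorem}\label{T1}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $1\le k\le n/2$, and let $\lambda\vdash n$ have level at least $k$. If $\lambda\notin\{(n/2,n/2),(2^{n/2})\}$, then
$$\ccn(\chi_\lambda;S_n)\le b(n,k).$$
For $k<n/2$, equality holds when $\lambda=(n-k,k)$. If the level of $\lambda$ is at most $n/4$, the inequality holds for every $n\ge5$.
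\end{theorem}

The proof needs exact results on two-row partitions and on hooks. These do not require $n$ to be large.

\begin{theorem}\label{T2}
Let $n\ge5$, $1\le k<n/2$ and $\lambda=(n-k,k)$. For every $t\ge3$,
$$c(\chi_\lambda^t)=c(\sigma_\lambda^t)=\Big\{\chi_\nu \;\Big|\; \sum_{i\le l(\nu)} w_i\nu_i\le kt\Big\},$$
where $l(\nu)$ is the number of parts of $\nu$. The same is true for $t=2$ if $n\not\equiv2\pmod 4$ or $k\le n/4$. In particular, $\ccn(\chi_\lambda;S_n)=b(n,k)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge8$ be even. Then
$$\lceil\log_2n\rceil\le\ccn(\chi_{(n/2,n/2)};S_n)\le\lceil\log_2n\rceil+1,$$
and the upper bound is attained when $n$ is a power of $2$. On the other hand, $\ccn(\chi_{(3,3)};S_6)=5$.
\end{theorem}

\noindent Together, these two theorems prove all three parts of \cite[Conjecture 4.10]{kv}, except that the third part fails for $n=6$. The covering numbers in Theorem~\ref{T2} were known for $k=1$, $k=2$ and $k=(n-1)/2$ (see \cite{mi,kv}). Since $b(2^t,2^{t-1})=t$, Theorem~\ref{T3} also shows that the exception in Theorem~\ref{T1} is needed.

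Now list the weights of the words of even weight in $\{0,1\}^t$ as $w_1^+\le w_2^+\le\cdots$, and those of the words of odd weight as $w_1^-\le w_2^-\le\cdots$. Both lists are continued by $\infty$.

\begin{theorem}\label{T4}
Let $n\ge5$, $1\le k\le (n-1)/2$ and $t\ge2$. Then $\chi_\nu\in c(\chi_{(n-k,1^k)}^t)$ if and only if
$$\sum_{(i,j)\in\nu}\min\{w_i^+,w_j^-\}\le kt.$$
Thus $\ccn(\chi_{(n-k,1^k)};S_n)$ is the least $t\ge 2$ for which this holds for all $\nu\vdash n$.
\end{theorem}

\noindent The covering numbers of the hooks with $k=2$ and $k=\lfloor(n-1)/2\rfloor$ were found in \cite[Theorem 1.3]{kv}.

\medskip

Two points are left open. We have not computed $n_0$, which comes from a limiting argument, and we do not know whether Theorem~\ref{T1} holds for all $n\ge5$. We also do not decide between the two values in Theorem~\ref{T3} when $n$ is not a power of $2$. At the other extreme from our problem lies Saxl's conjecture that staircases have covering number $2$. A proof has recently been announced in \cite{oa} (see also \cite{sl}); we make no use of it.

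\medskip

Sect.~2 collects the results that we quote, and Sect.~3 relates covering numbers to base sizes. Theorems~\ref{T2} and~\ref{T3} are proved in Sect.~4, Theorem~\ref{T4} in Sect.~5, and Theorem~\ref{T1} in Sect.~6.

\section{Basic results on characters of $S_n$}

We use the notation of \cite[Chapter I]{mac}. Thus $s_\lambda,h_r,e_r$ are the Schur, complete and elementary symmetric functions, $*$ is the Kronecker product, and $f^\perp$ is the adjoint of multiplication by $f$. Products of characters are pointwise, whereas products of symmetric functions correspond to induction. The sign character is $\epsilon$, and $\boxtimes$ denotes the outer tensor product. Since $\chi_{\lambda'}=\epsilon\chi_\lambda$, conjugate partitions have the same covering number. Partitions are added row by row, so the columns of $\lambda+\mu$ are those of $\lambda$ together with those of $\mu$.

We write $\chi\preceq\psi$ if $c(\chi)\subseteq c(\psi)$. Through the Frobenius characteristic, either side may also be a Schur-positive symmetric function. Products, induction and restriction preserve this relation. The Pieri rule gives
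\begin{equation}\label{move}
h_ah_b\preceq h_{a-1}h_{b+1}\quad\text{and}\quad e_ae_b\preceq e_{a-1}e_{b+1}\qquad(a>b\ge0).
\end{equation}
If $\emptyset=\lambda^0\subset\lambda^1\subset\dots\subset\lambda^r=\lambda$ and $\alpha_i=|\lambda^i/\lambda^{i-1}|$, then
\begin{equation}\label{chain}
\chi_{\lambda^1/\lambda^0}\boxtimes\dots\boxtimes\chi_{\lambda^r/\lambda^{r-1}}\preceq\res_{S_\alpha}\chi_\lambda .
\end{equation}
If a skew shape consists of pieces no two of which share a row or a column, then its character is induced from the outer product of the characters of the pieces.

\begin{theorem}[Semigroup property \cite{chm}]\label{semi}
If $\chi_\nu\preceq\chi_{\lambda^1}\cdots\chi_{\lambda^t}$ and $\chi_\eta\preceq\chi_{\mu^1}\cdots\chi_{\mu^t}$, then $\chi_{\nu+\eta}\preceq\chi_{\lambda^1+\mu^1}\cdots\chi_{\lambda^t+\mu^t}$.
\end{theorem}

\noindent The case $t=2$ is the one in \cite{chm}, and the rest follows by induction. This property was applied to covering problems in \cite{ls,mi,se}. Triples with non-zero Littlewood--Richardson coefficient are closed under addition as well.

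\begin{theorem}[Littlewood \cite{li}; see {\cite[Sect.~1 and Lemma 2.1]{bor}}]\label{little}
Let $\mu\vdash k$, $n\ge4k$ and $\lambda=(n-k,\mu_1,\mu_2,\dots)$. For $\nu\vdash n$, put $\bar\nu=(\nu_2,\nu_3,\dots)$. Then $\langle\chi_\lambda^2,\chi_\nu\rangle$ is the coefficient of $s_{\bar\nu}$ in
$$R_\mu=\sum_{\alpha,\beta,\gamma}(s_\alpha*s_\beta)\,\big((s_\alpha s_\gamma)^\perp s_\mu\big)\,\big((s_\beta s_\gamma)^\perp s_\mu\big),$$
the sum being over partitions $\alpha,\beta,\gamma$ with $|\alpha|=|\beta|$.
\end{theorem}

\begin{theorem}[Lam, Postnikov and Pylyavskyy \cite{lpp}]\label{LPP}
Given partitions $\kappa$ and $\xi$, define $\eta$ and $\theta$ by $\eta'_i=\lfloor(\kappa'_i+\xi'_i)/2\rfloor$ and $\theta'_i=\lceil(\kappa'_i+\xi'_i)/2\rceil$. Then $s_\eta s_\theta-s_\kappa s_\xi$ is a non-negative combination of Schur functions.
\end{theorem}

\begin{theorem}\label{known}
Let $n\ge5$ and let $\lambda\vdash n$ satisfy $\chi_\lambda(1)>1$.
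\begin{enumerate}
\item \textup{(\cite{mi})} The character $\chi_\lambda^{n-1}$ covers.
\item \textup{(\cite{mi,zi})} If $\lambda$ is not a rectangle, then $\chi_\nu\preceq\chi_\lambda^2$ whenever $\nu_1\ge n-2$.
\item \textup{(\cite{se})} We have $\ccn(\chi_\lambda;S_n)=O(n\log n/\log\chi_\lambda(1))$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

\section{Character covering and base sizes}

\subsection{Induced characters} We start with an observation from \cite[Lemma 3.6]{kv}.

\begin{lemma}\label{powers}
If $\chi\preceq\psi$ and $\psi^i\preceq\chi^i$ for some $i\ge1$, then $c(\chi^t)=c(\psi^t)$ for all $t\ge i$.
\end{lemma}

\begin{proof}
We have $\psi^{i+1}\preceq\chi^i\psi\preceq\chi\psi^i\preceq\chi^{i+1}$. Now use induction.
\end{proof}

The upper bounds in \cite{kv,mi} come from finding permutation characters inside small powers of $\chi_\lambda$. We allow characters induced from an arbitrary character of a subgroup.

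\begin{definition}
A character $\psi$ of $G$ \emph{reaches} a subgroup $H$ if $\ind_H^G\theta\preceq\psi$ for some non-zero character $\theta$ of $H$.
\end{definition}

\noindent Such a $\psi$ reaches every conjugate of $H$. A character covers if and only if it reaches the trivial subgroup.

\begin{lemma}\label{reach}
Let $\psi$ and $\varphi$ be characters of $G$, and suppose that $\psi$ reaches $H$.
\begin{enumerate}
\item If the character $\res_H\varphi$ of $H$ reaches $K\le H$, then $\psi\varphi$ reaches $K$.
\item If $\varphi$ reaches $K\le G$, then $\psi\varphi$ reaches $H\cap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by applying the identity $(\ind\,\theta)\varphi=\ind(\theta\,\res\,\varphi)$ twice. Part (2) follows from Mackey's formula, which gives
\begin{equation}\label{mackey}
\ind_{H\cap K}^G(\res\,\theta\cdot\res\,\theta')\preceq\ind_H^G\theta\cdot\ind_K^G\theta'.\qedhere
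\end{equation}
\end{proof}

\subsection{The action on subsets} Abbreviate $\sigma_{(n-k,k)}$ to $\sigma_k$. An \emph{array} is a family $(a_u)_{u\in\{0,1\}^t}$ of non-negative integers with sum $n$. Its \emph{margins} are the numbers $k_i=\sum_{u_i=1}a_u$. Arrays with margins $(k,\dots,k)$ index the orbits on $t$-tuples of $k$-subsets. Hence the Frobenius characteristic of $\sigma_k^t$ is the sum of $\prod_uh_{a_u}$ over these arrays. The next lemma uses an exchange argument familiar from separating systems (cf.\ \cite{ka,dr}); the link between $b(n,k)$ and the sign character appears in \cite{dv,ms}.

\begin{lemma}\label{sigma}
Let $0\le k\le n/2$. Then $\chi_\nu\preceq\sigma_k^t$ if and only if $\sum_{i\le l(\nu)}w_i\nu_i\le kt$. For $k\ge1$ we have $\ccn(\sigma_k;S_n)=b(n,k)$, and \eqref{base} holds.
\end{lemma}

\begin{proof}
If $s_\nu\preceq\prod_uh_{a_u}$, then $\nu$ dominates the decreasing rearrangement of the array. So $\sum w_i\nu_i$ is at most the sum of the margins.

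Conversely, assign $\nu_i$ to the $i$-th lightest word. This gives an array with $s_\nu\preceq\prod_uh_{a_u}$ and $\sum k_i\le kt$. By \eqref{move}, the first property survives if a unit is moved from $a_u$ to $a_v$, where $a_u>a_v$. If $k_i>k_j$, such a move exists with $(u_i,u_j)=(1,0)$ and $v$ obtained by exchanging these two letters. If $k_i<n/2$, such a move exists with $u_i=0$ and $v$ obtained by changing this letter. Moves of the first kind make all margins at most $k$, and moves of the second kind then make them equal to $k$.

Finally, $\epsilon\preceq\sigma_k^t$ if and only if some array with margins $k$ has all entries at most $1$. This says that $t\ge b(n,k)$, and it implies that $\sigma_k^t$ contains the regular character.
\end{proof}

For $1\le h\le2^t$, put $D_t(h)=\sum_{i\le h}(t-2w_i)$. This is a concave function of $h$ with $D_t(1)=D_t(2^t-1)=t$. Therefore
\begin{equation}\label{concave}
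w_1+\dots+w_h\le t(h-1)/2\qquad(1\le h<2^t).
\end{equation}

\begin{lemma}\label{bprop}
Let $1\le k\le n/2$.
\begin{enumerate}
\item We have $b(n,k)\ge\lceil\log_2n\rceil$, with equality if $n=2k+1$.
\item We have $b(n+1,k)\le b(n,k)+1$.
\item If $j\ge0$, $m\le n/2^j$ and $k/n\le s/m\le1/2$, then $b(m,s)\le b(n,k)-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{base} and \eqref{concave}. For (2), note that at most one point lies in no set of a base. Add a $k$-set that contains the new point and avoids that one.

For (3), take a base of size $t=b(n,k)$; note that $t>j$. Delete $j$ of its sets, and label each point by the word in $\{0,1\}^{t-j}$ that records which of the remaining sets contain it. Each word is used at most $2^j$ times, and the average weight of a label is $(t-j)k/n$. Consider the $2^jm$ lightest labels. Their average weight is at least that of the $m$ lightest words of length $t-j$, and at most $(t-j)s/m$. Now apply \eqref{base}.
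\end{proof}

\section{Proof of Theorem~\ref{T2} and Theorem~\ref{T3}}

In this section $[h_1,h_2,\dots]$ denotes the partition with columns of heights $h_1,h_2,\dots$. For a partition $\nu$ of any size, define
$$X_t(\nu)=\{a-b\mid a\ge b\ge0,\ a+b=|\nu|,\ \chi_\nu\preceq\chi_{(a,b)}^t\}.$$
Theorem~\ref{semi} gives $X_t(\nu)+X_t(\eta)\subseteq X_t(\nu+\eta)$, which we use throughout. If $l(\nu)\le2^t$, let $D_t(\nu)$ be the sum of $D_t(h)$ over the columns of $\nu$. Call $x$ \emph{$t$-admissible} for $\nu$ if $x\ge1$, $x\equiv|\nu|\pmod2$ and $tx\le D_t(\nu)$. For $k<n/2$, Lemma~\ref{sigma} says that $\chi_\nu\preceq\sigma_k^t$ exactly when $l(\nu)\le 2^t$ and $n-2k$ is $t$-admissible for $\nu$.

Kronecker products of two-row characters are known explicitly (see \cite{ro}), but the following statement is quicker to prove directly.

\begin{lemma}\label{square}
Let $l(\nu)\le4$, and let $c_h$ be the number of columns of height $h$ in $\nu$. Assume that $c_2$ is even or $c_1+c_3>0$. Then $X_2(\nu)$ contains every $2$-admissible $x$.
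\end{lemma}

\begin{proof}
The values of $D_2(h)$ are $2,2,2,0$, so $x\le c_1+c_2+c_3$. The character tables of $S_1,\dots,S_6$ show that $0\in X_2([4])$, that $0,2\in X_2([h,h])$ for $h=1,2,3$, and that $1\in X_2(\eta)$ for $\eta=[1],[3],[2,1],[3,2]$. Call these last four partitions odd pieces.

If $c_2$ is odd, join a column of height $2$ to a column of odd height $h$, taking $c_h$ odd if possible. Pair up equal columns among the remaining ones of height at most $3$. This writes $\nu$ as a sum of copies of $[4]$, of $P$ pairs, and of $r\le2$ odd pieces. Thus $X_2(\nu)\supseteq\{r,r+2,\dots,r+2P\}$. This set contains $x$, because $1\le x\le r+2P+1$ and $x\equiv r\pmod2$.
\end{proof}

By Schur--Weyl duality, $\langle\chi_{(m,m)}^t,\chi_\nu\rangle$ is the dimension of the space of $\mathrm{SL}_2(\mathbb C)^t$-invariants in the Schur module $\mathbb S_\nu(V_t)$, where $V_t=(\mathbb C^2)^{\otimes t}$.

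\begin{lemma}\label{column}
Let $h\le2^t$ be even. If $t$ is odd or $4\mid h$, then $0\in X_t([h])$.
\end{lemma}

\begin{proof}
For odd $t$, the space $V_t$ has an invariant symplectic form, whose powers give non-zero invariants in $\bigwedge^hV_t$. For even $t$ and $4\mid h$, we deduce that $0\in X_{t-1}([h/2,h/2])$. With $\chi=\chi_{(h/2,h/2)}$, this says that $\epsilon\chi\preceq\chi^{t-1}$. Hence $\epsilon\preceq\chi^t$.
\end{proof}

\begin{lemma}\label{cube}
If $l(\nu)\le8$, then $X_3(\nu)$ contains every $3$-admissible $x$.
\end{lemma}

\begin{proof}
The hypothesis of Lemma~\ref{square} can fail only for sizes congruent to $2$ modulo $4$. For all other sizes, the assertion follows from Lemmas~\ref{square} and~\ref{powers}. So let $|\nu|\equiv2\pmod4$. The values of $D_3(h)$ are $3,4,5,6,5,4,3,0$; in particular $D_3(h)\equiv h\pmod 2$. We call $D_3(h)$ the value of a column of height $h$.

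\medskip

\textbf{Case I}: $\nu$ has a column of odd height. Let $r(\eta)\in\{0,2,4\}$ be congruent to $D_3(\eta)$ modulo $3$. The admissible integers for $\eta$ are the positive integers of the parity of $|\eta|$ up to $(D_3(\eta)-r(\eta))/3$, and this last number has that parity. So it suffices to write $\nu=\alpha+\beta$ with $|\alpha|,|\beta|$ odd and $r(\alpha)+r(\beta)\le4$. Indeed, then $r(\nu)=r(\alpha)+r(\beta)$, and every admissible integer for $\nu$ is a sum of admissible integers for $\alpha$ and $\beta$.

If $\nu$ has a set of columns with values $(3)$, $(5,4)$ or $(5,5,5)$, let these form $\alpha$, so that $r(\alpha)=0$. Otherwise exactly two columns have value $5$ and all others have value $0$ or $6$. Taking one of the two as $\alpha$ gives $r(\alpha)=r(\beta)=2$.

\medskip

\textbf{Case II}: All columns have even height. Each has $0\in X_3$ by Lemma~\ref{column}. Suppose that $u$ columns have height $2$ or $6$, and that $v$ have height $4$. A column of height $4$ has $2\in X_3$, and so does a sum of two of the $u$ columns, since their sizes are divisible by $4$. Next, $\epsilon\preceq\chi_{(2)}^2\chi_{(1,1)}$ in $S_2$ and $\epsilon\preceq\chi_{(4,2)}^2\chi_{(3,3)}$ in $S_6$. Add three such relations, with the rectangular factor in three different positions. This shows that a sum of three of the $u$ columns has $4\in X_3$. Grouping the $u$ columns into triples and a remainder, we see that $X_3(\nu)$ contains all even $x$ with $0\le 3x\le4u+6v=D_3(\nu)$.
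\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
For $t\ge3$, combine Lemmas~\ref{cube}, \ref{sigma} and~\ref{powers}. For $t=2$, use Lemma~\ref{square}. If its hypothesis fails for a constituent $\chi_\nu$ of $\sigma_k^2$, then $n\equiv2\pmod4$ and $n-2k\le c_2\le n/2$, which forces $k>n/4$. The last assertion holds because $b(n,k)\ge3$.
\end{proof}

For the rectangle we need a lemma on Littlewood--Richardson products.

\begin{lemma}\label{split}
Let $n=2m\ge8$. Suppose that $\nu\vdash n$ satisfies $l(\nu)\le n-3$ and $\nu\notin\{(n),(m,m),(2^m)\}$. Then $s_\nu\preceq s_\alpha s_\gamma$ for two distinct partitions $\alpha,\gamma\vdash m$, both different from $(1^m)$.
\end{lemma}

\begin{proof}
Let $\nu=[h_1,h_2,\dots]$. Given integers $0\le a_j\le h_j$ with sum $m$, put $\alpha=[a_1,a_2,\dots]$ and $\gamma=[h_1-a_1,h_2-a_2,\dots]$. Then $s_\nu\preceq s_\alpha s_\gamma$, by the semigroup property of Littlewood--Richardson coefficients.

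Suppose that $\nu$ is not a rectangle. Consider the polytope defined by $\sum a_j=m$ and
$$\max\{0,h_j-m+1\}\le a_j\le\min\{h_j,m-1\}.$$
Its vertices are integral, and the point $(h_j/2)_j$ satisfies all the inequalities strictly. As the $h_j$ are not all equal, the affine function $\sum a_j^2-\sum(h_j-a_j)^2$ is not constant on the polytope. A vertex at which it is non-zero gives the required pair.

If $\nu$ is a rectangle, both sides are at least $3$ and one is even. If the height $h$ is even, take $(a_j)=(\frac h2+2,\frac h2-1,\frac h2-1,\frac h2,\dots,\frac h2)$. Then $\alpha\ne\gamma$, and neither is a single row or column. If the height is odd, apply this to $\nu'$ and conjugate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
An outer automorphism of $S_6$ fixes $\epsilon$ and takes $\chi_{(3,3)}$ to $\epsilon\chi_{(5,1)}$. By Theorem~\ref{T2}, it follows that $\chi_{(3,3)}^4$ contains every irreducible character except $\epsilon$, and that $\chi_{(3,3)}^5$ covers.

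Now let $n=2m\ge8$ and $\chi=\chi_{(m,m)}$. The lower bound holds because $\chi\preceq\sigma_m$. If $n=2^t$, then $\mathbb S_{(2,1^{n-2})}(V_t)\cong\mathfrak{sl}(V_t)$ has no non-zero invariants, by Schur's lemma, so $\chi^t$ does not cover. It remains to prove that $\chi^{T+2}$ covers, where $T=\lceil\log_2m\rceil$. The small cases in the proof of Lemma~\ref{square} give
\begin{equation}\label{even}
\chi_\eta\preceq\chi^2\quad\text{if $\eta\vdash n$ has at most four parts, all even.}
\end{equation}

\textbf{Case I}: $\nu$ is as in Lemma~\ref{split}. Let $\alpha,\gamma$ be given by that lemma. Choose $\beta=(\beta_1,\beta_2)\vdash m$ with $\beta_1-\beta_2\in\{1,2\}$. For words of length $T$, \eqref{concave} gives
$$\sum w_i\alpha_i\le w_1+\dots+w_{m-1}\le T\beta_2,$$
and likewise for $\gamma$. Hence $\chi_\alpha,\chi_\gamma\preceq\chi_\beta^T$ by Theorem~\ref{T2} (or Lemma~\ref{square} if $m=4$). Since $\chi_\beta\boxtimes\chi_\beta$ occurs in $\res_{S_m\times S_m}\chi$, the character $\chi_\alpha\boxtimes\chi_\gamma$ occurs in the restriction of $\chi^T$. As $\alpha\ne\gamma$, it induces irreducibly to $W=S_m\wr S_2$, so this induced character occurs in $\res_W\chi^T$. Thus $s_\alpha s_\gamma\preceq\chi^T\,\ind_W^{S_n}1$. Now $\ind_W^{S_n}1$ is the sum of the $\chi_{(n-j,j)}$ with $j$ even (see \cite[I.8]{mac}). So \eqref{even} gives $\chi_\nu\preceq\chi^{T+2}$.

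\medskip

\textbf{Case II}: $\nu=(n)$ or $(m,m)$. For $j\ge4$, each of $(4)$, $(2,2)$, $(6)$ and $(3,3)$ has $0\in X_j$, and $\nu$ is a sum of these partitions.

\medskip

\textbf{Case III}: $l(\nu)\ge n-2$ or $\nu=(2^m)$. We claim that some non-rectangular $\eta$ as in \eqref{even} has $0\in X_j(\eta')$ for $j=T$ and $j=T+1$. For $n=8$, take $\eta=(4,2,2)$, so that $\eta'=[4]+[2,2]$. For $n>8$ we have $T\ge3$. If $4\mid n$, let $\eta$ have parts $2^T$, $4$ and $n-2^T-4$. Otherwise, let it have parts $4$, $2$, and two multiples of $4$ not exceeding $2^T$. Zero parts are allowed. The claim follows from Lemma~\ref{column}, together with $0\in X_j([4,2])$ for $j\ge4$, which was shown in the first paragraph.

Consequently $\epsilon\chi_\eta^2\preceq\chi^{j+2}$ for both values of $j$. For $j=T$, Theorem~\ref{known}(2) yields all $\nu$ with $l(\nu)\ge n-2$. For $j=T+1$ we get $\epsilon\preceq\chi^{T+3}$, that is, $\chi_{(2^m)}=\epsilon\chi\preceq\chi^{T+2}$.
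\end{proof}

\section{Proof of Theorem~\ref{T4}}

Put $\psi_k=\chi_{(n-k,1^k)}$, with $\psi_{-1}=\psi_n=0$, and let $\tau_k=\psi_k+\psi_{k-1}$. The characteristic of $\tau_k$ is $h_{n-k}e_k$. We need the following consequence of the formula of Remmel and Rosas for products of hook characters (see \cite{re,ro}).

\begin{lemma}[{\cite[Lemma 5.3]{kv}}]\label{hook}
If $1\le k\le(n-1)/2$, then $\psi_{k-1}\psi_k\preceq\psi_k^2$ and $\psi_{k-1}^2\preceq\psi_k^2$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{T4}}]
By Lemmas~\ref{hook} and~\ref{powers}, $c(\psi_k^t)=c(\tau_k^t)$. Call a word even or odd according to its weight. By Mackey's formula, the characteristic of $\tau_{k_1}\cdots\tau_{k_t}$ is the sum of
$$F_a=\prod_{u\text{ even}}h_{a_u}\prod_{u\text{ odd}}e_{a_u}$$
over all arrays $a$ with margins $k_1,\dots,k_t$. Order the words by weight, breaking ties arbitrarily. By the Pieri rules, $s_\nu\preceq F_a$ if and only if $\nu$ has a filling with $a_u$ copies of each $u$ that increases weakly along rows and columns, repeats no even word in a column, and repeats no odd word in a row. The total weight of the filling is $\sum k_i$.

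Let $E$ be the sum in the theorem. We show that $E$ is the least total weight of a filling, with $E=\infty$ if there is none. Starting at the box $(i,j)$ of a filling, step up from even entries and left from odd ones. The entries met decrease strictly, and we leave the diagram only after meeting $i$ even words or $j$ odd words. So the entry at $(i,j)$ has weight at least $\min\{w_i^+,w_j^-\}$. If $E<\infty$, equality is achieved by placing at $(i,j)$ the smaller of the $i$-th even word and the $j$-th odd word. In particular, $E\le kt$ is necessary.

Suppose that $E\le kt$, and choose margins of sum $E$ with $\chi_\nu\preceq\tau_{k_1}\cdots\tau_{k_t}$. Since $E$ is minimal, $\chi_\nu$ does not occur in $\psi_{k_1-1}\tau_{k_2}\cdots\tau_{k_t}$. So it occurs in $\psi_{k_1}\tau_{k_2}\cdots\tau_{k_t}$, and hence in $\tau_{k_1+1}\tau_{k_2}\cdots\tau_{k_t}$. We may therefore start from an array $a$ with $s_\nu\preceq F_a$ for which $kt-\sum k_i$ is even and non-negative.

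By \eqref{move}, we may move a unit from $a_u$ to $a_v$ whenever $a_u>a_v$ and $u,v$ have the same parity. As in Lemma~\ref{sigma}, this lets us replace $(k_i,k_j)$ by $(k_i-1,k_j+1)$ if $k_i>k_j$. If $i\ne j$ and $k_i+k_j<n$, the words with $u_i=u_j=0$ carry more units than those with $u_i=u_j=1$. So we can then replace $(k_i,k_j)$ by $(k_i+1,k_j+1)$. Apply the second move to the two smallest margins until $\sum k_i=kt$, and then the first move until all margins equal $k$. This gives $\chi_\nu\preceq\tau_k^t$.
\end{proof}

\begin{remark}
Let $n=4m\ge16$, $k=7$ and $\nu=(m^4)$. Then $E\ge3(2m-t)$, so $\ccn(\chi_{(n-7,1^7)};S_n)\ge3n/20$. Thus the formula $\lceil(n-1)/k\rceil$, valid for the hooks with $k\le2$, does not extend to every fixed $k$.
\end{remark}

\section{Proof of Theorem~\ref{T1}}

We prove the bound directly for partitions of level at most $n/4$ and for partitions close to having two rows. For the others it holds with room to spare, and an asymptotic estimate suffices.

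\subsection{Partitions of level at most $n/4$}

\begin{lemma}\label{pair}
Let $\mu\vdash k$, $n\ge4k$ and $\lambda=(n-k,\mu_1,\mu_2,\dots)$. If $0\le j\le k$ and $\xi\subseteq\mu$ has size $k-j$, then
$$h_{n-2k+j}\,h_j\,s_\xi^2\preceq\chi_\lambda^2.$$
Hence $\chi_\lambda^2$ reaches the intersection of the stabilizers of any two $k$-subsets.
\end{lemma}

\begin{proof}
Let $s_\nu$ occur on the left. Then $\nu/\pi$ is a horizontal strip for some $s_\pi\preceq h_js_\xi^2$, and so $\pi/\bar\nu$ is a horizontal strip too. Since $h_r^\perp(fg)=\sum_i(h_i^\perp f)(h_{r-i}^\perp g)$, we get $s_{\bar\nu}\preceq h_qs_{\xi^1}s_{\xi^2}$ for some $q\le j$ and $\xi^1,\xi^2\subseteq\xi$. Thus $s_{\bar\nu}\preceq s_\kappa s_{\xi^2}$, where $\kappa/\xi^1$ is a horizontal strip of size $q$.

Apply Theorem~\ref{LPP} to $\kappa$ and $\xi^2$. The resulting shape $\theta/\eta$ is a horizontal strip, say of size $p$, so
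$$s_{\bar\nu}\preceq s_\eta s_\theta\preceq h_ps_\eta^2 .$$
Let $d_i\in\{0,1\}$ be the number of boxes of $\kappa/\xi^1$ in column $i$. Then $\kappa'_i+(\xi^2)'_i\le2\xi'_i+d_i$, so $\eta'_i\le\xi'_i$ and $\theta'_i\le\xi'_i+d_i$. Hence $\eta\subseteq\mu$ and $|\eta|+p=|\theta|\le|\xi|+q\le k$.

We can therefore choose $\eta\subseteq\rho\subseteq\mu$ with $|\rho/\eta|=p$. Take any $s_\alpha\preceq s_{\rho/\eta}$ and $s_\gamma\preceq s_{\mu/\rho}$. Then $s_\eta\preceq(s_\alpha s_\gamma)^\perp s_\mu$ and $h_p\preceq s_\alpha*s_\alpha$. So $h_ps_\eta^2\preceq R_\mu$, and Theorem~\ref{little} gives $\chi_\nu\preceq\chi_\lambda^2$. For the last assertion, let $j$ be the size of the intersection of the two subsets.
\end{proof}

\begin{proposition}\label{shallow}
Let $n\ge5$ and $1\le k\le n/4$. If $\lambda\vdash n$ has $\lambda_1=n-k$, then $\ccn(\chi_\lambda;S_n)\le b(n,k)$.
\end{proposition}

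\begin{proof}
Let $A_1,\dots,A_t$ be a base, where $t=b(n,k)$. If $t$ is even, group the sets in pairs and apply Lemmas~\ref{pair} and~\ref{reach}(2).

If $t$ is odd, the same argument shows that $\chi_\lambda^{t-1}$ reaches the common stabilizer $Y$ of $A_1,\dots,A_{t-1}$. This is a Young subgroup whose blocks have size at most $2$. Each block of size $2$ meets $A_t$, so there are $l\le k$ of them. Build $\lambda$ as follows. Begin with the box $(1,1)$. For $i=1,\dots,l$, add the box $(1,i+1)$ together with the $i$-th box below the first row, reading row by row. Then add the other boxes one at a time. The $i$-th box below the first row lies in a column $\le i$, so the two boxes added together share no row or column. They therefore afford the regular character of $S_2$. By \eqref{chain}, $\res_Y\chi_\lambda$ covers, and Lemma~\ref{reach}(1) applies.
\end{proof}

\subsection{Partitions close to two rows} The next lemma is in the spirit of Dvir's work on extreme constituents of Kronecker products \cite{dvir}.

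\begin{lemma}\label{tail}
Let $\lambda\vdash n$, $\kappa=(\lambda_1,\lambda_2)$ and $\rho=(\lambda_3,\lambda_4,\dots)\vdash s$. If $\lambda_2\ge3\rho_1$, then
$$\ind_{S_{n-s}\times S_s}^{S_n}(\chi_\kappa^2\boxtimes\chi_\rho^2)\preceq\chi_\lambda^2.$$
\end{lemma}

\begin{proof}
Let $M^\lambda$ be the module with basis the $\lambda$-tabloids. The Specht module $S^\lambda\subseteq M^\lambda$ is spanned by the polytabloids $e(T)$. For an $s$-subset $B$, let $N_B\subseteq M^\lambda\otimes M^\lambda$ be spanned by the pairs of tabloids in both of which the entries below the second row form the set $B$. The coordinate projection $P$ onto $\bigoplus_BN_B$ commutes with $S_n$, and $S_n$ permutes the summands transitively. It therefore suffices to show that, for one $B$, the image $P(S^\lambda\otimes S^\lambda)$ contains the subspace $(S^\kappa\otimes S^\kappa)\boxtimes(S^\rho\otimes S^\rho)$ of $N_B$.

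Take $\rho$-tableaux $U_1,U_2$ on $B$ and $\kappa$-tableaux $T_1,T_2$ on its complement. The entries in the first $\rho_1$ columns of $T_1$ lie in at most $2\rho_1$ columns of $T_2$. Permuting the columns of height $2$ does not change $e(T_2)$. So we may assume that the first $\rho_1$ columns of $T_1$ and those of $T_2$ have no common entry. Let $\widetilde T_i$ be the $\lambda$-tableau obtained by placing $T_i$ above $U_i$. In any tabloid occurring in $e(\widetilde T_i)$, the entries below the second row come from the first $\rho_1$ columns of $\widetilde T_i$. These two sets of entries intersect exactly in $B$. Hence
$$P\big(e(\widetilde T_1)\otimes e(\widetilde T_2)\big)=\big(e(T_1)\otimes e(T_2)\big)\boxtimes\big(e(U_1)\otimes e(U_2)\big),$$
and these vectors span the required subspace.
\end{proof}

\begin{proposition}\label{near}
Let $\lambda\vdash n$ and $s=n-\lambda_1-\lambda_2$. Suppose that $\lambda_1<3n/4$ and $1\le s\le2^{-14}n$. Then $\ccn(\chi_\lambda;S_n)\le b(n,k)$, where $k=\min\{n-\lambda_1,\lfloor n/2\rfloor\}$.
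\end{proposition}

\begin{proof}
Put $t=b(n,k)$ and $p=k/n$, so that $1/4<p\le1/2$. Let $m$ be the least integer with $m\ge s/p$ and $n-m$ odd. Then $2s\le m\le5s$. We have $2s\le\lfloor s/p\rfloor\le n/2^{12}$ and $m\le\lfloor s/p\rfloor+2$, so Lemma~\ref{bprop} gives
\begin{equation}\label{small}
b(m,s)\le b(\lfloor s/p\rfloor,s)+2\le t-10 .
\end{equation}
Define $\beta=(\beta_1,\beta_2)\vdash n-m$ by $\beta_2=\min\{\lambda_2,(n-m-1)/2\}$. Then $\beta\subseteq(\lambda_1,\lambda_2)$ and $\beta_1>\beta_2\ge s$. Either $n-m=2\beta_2+1$, or $\beta_2=\lambda_2\ge k-s\ge p(n-m)$. In both cases $b(n-m,\beta_2)\le t$ by Lemma~\ref{bprop}. So $\chi_\beta^t$ covers, by Theorem~\ref{T2}.

Write a set of size $m$ as a union of five $s$-subsets. As $\lambda_2>n/4-s\ge3s$, Lemma~\ref{tail} applies to the stabilizer of each of them. The five stabilizers intersect in $S_{n-m}\times L$ for some $L\le S_m$. On this subgroup, each of the five inducing characters contains $\chi_\beta^2\boxtimes\theta'$ for some non-zero $\theta'$. Using \eqref{mackey} and inducing from $L$ to $S_m$, we obtain a non-zero character $\theta$ of $S_m$ with
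$$\ind_{S_{n-m}\times S_m}^{S_n}(\chi_\beta^{10}\boxtimes\theta)\preceq\chi_\lambda^{10}.$$
By \eqref{chain}, it follows that
$$\ind_{S_{n-m}\times S_m}^{S_n}\big(\chi_\beta^{t}\boxtimes\theta\chi_{\lambda/\beta}^{t-10}\big)\preceq\chi_\lambda^{t}.$$
Since $\beta_2\ge\lambda_3$, the $s$ boxes below the second row share no row or column with the rest of $\lambda/\beta$. Thus $\chi_{\lambda/\beta}$ reaches $S_{m-s}\times S_s$, and $\theta\chi_{\lambda/\beta}^{t-10}$ covers by \eqref{small} and Lemma~\ref{reach}(2). Hence $\chi_\lambda^t$ covers.
\end{proof}

\subsection{The remaining partitions} In the next three lemmas, $\lambda\vdash n$ runs through a sequence with $n\to\infty$ for which all the limits
$$x_i=\lim\lambda_i/n,\qquad y_j=\lim\lambda'_j/n$$
exist and $y_1\le x_1<1$. These are the Thoma parameters of the sequence (see \cite{vk}). Put $\Sigma=\sum x_i+\sum y_j$, so that $\Sigma\le1$.

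\begin{lemma}\label{dust}
If $\Sigma<1$, then $\ccn(\chi_\lambda;S_n)=o(\log n)$.
\end{lemma}

\begin{proof}
Fix $L$, and delete the first $L$ rows and columns of $\lambda$. For large $n$, this leaves a partition with $r\ge(1-\Sigma)n/2$ boxes, all of whose hook lengths are at most $2n/L$. The hook length formula gives $\chi_\lambda(1)\ge r!/(2n/L)^r\ge(rL/2en)^r$. As $L$ is arbitrary, $\frac1n\log\chi_\lambda(1)\to\infty$. Now apply Theorem~\ref{known}(3).
\end{proof}

\begin{lemma}\label{start}
If $\Sigma=1$, there are constants $c>0$ and $C$ such that $\sigma_j\preceq\chi_\lambda^C$ for all large $n$ and all $j\le cn$.
\end{lemma}

\begin{proof}
By Young's rule, it suffices to find $c$ and an even $C$ with $\chi_{(n-j,j)}\preceq\chi_\lambda^C$ for $j\le cn$. We use Theorem~\ref{semi} and the fact that even powers contain the trivial character.

If $x_2>0$, choose $a\ge2$ with $x_a>x_{a+1}$. By Theorem~\ref{known}(1), $\chi_{(3a-1,1)}\preceq\chi_{(3^a)}^C$ for some even $C$. For $3j\le\lambda_a-\lambda_{a+1}$, the partition $\lambda$ is the sum of $j$ copies of $(3^a)$ and another partition, which gives the claim. If $y_2>0$, argue with $\lambda'$.

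Otherwise $x_1+y_1=1$ and both terms are positive. Then $\lambda$ is the sum of the hook $\eta=(\lambda_1-\lambda_2+1,1^{\lambda'_1-1})$ and another partition. Theorem~\ref{T4}, applied to $\eta$ or $\eta'$, gives $\chi_{(|\eta|-j,j)}\preceq\chi_\eta^2$ for $j\le\min\{\lambda_1-\lambda_2,\lambda'_1-1\}$. So $C=2$ works.
\end{proof}

Let $z=(u_1,\dots,u_d;v_1,\dots,v_f)$ consist of positive rationals with sum $1$, where $d\ge1$, $f\ge0$, and both lists decrease weakly. Let $q$ be a common denominator. For $m$ divisible by $q$, let $\Phi_{z,m}$ be the character of $S_m$ with characteristic $\prod_ih_{u_im}\prod_je_{v_jm}$.

\begin{lemma}\label{slice}
Let $\Sigma=1$ and $0<\delta<1/2$. Suppose that $(1-\delta)u_i<x_i$ and $(1-\delta)v_j<y_j$ for all $i\le d$ and $j\le f$. If $\ccn(\Phi_{z,m};S_m)\le(A+o(1))\log m$ as $m\to\infty$, then
$$\ccn(\chi_\lambda;S_n)\le\Big(\frac{A}{1-2\delta}+o(1)\Big)\log n.$$
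\end{lemma}

\begin{proof}
Fix an integer $N\ge1/c$ so large that $M=\lceil(1-2\delta)N\rceil$ satisfies $M+d+f+1/u_1\le(1-\delta)N$. Put $m=q\lfloor n/(Nq)\rfloor$. Let $Y=(S_m)^N$, fixing the remaining $n-Nm<Nq$ points. This group is the intersection of boundedly many stabilizers of sets of size $m$ or $1$. By Lemmas~\ref{start} and~\ref{reach}(2), a bounded power of $\chi_\lambda$ reaches $Y$.

For $0\le l\le M$, let $\lambda^l$ be the union of $d$ rows and $f$ columns, with row $i$ of length $f+(l+d-i)u_im$ and column $j$ of length $d+(l+f-j)v_jm$. Lengthen the first row of every $\lambda^l$ by the same number of boxes, fewer than $m$, so that $m$ divides $|\lambda^0|$. By the choice of $N$, we have $\lambda^M\subseteq\lambda$ for large $n$. The shape $\lambda^l/\lambda^{l-1}$ consists of row segments of lengths $u_im$ and column segments of lengths $v_jm$. As the $u_i$ and the $v_j$ decrease, no two segments share a row or a column. So its character is $\Phi_{z,m}$.

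Extend this chain down to $\emptyset$ and up to size $Nm$ in steps of size $m$, and then up to $\lambda$ in steps of size $1$. By \eqref{chain}, $\theta_1\boxtimes\dots\boxtimes\theta_N\preceq\res_Y\chi_\lambda$ for non-zero characters $\theta_i$, at least $M$ of which equal $\Phi_{z,m}$. The same holds for each cyclic shift of the factors, since the normalizer of $Y$ permutes them. Multiplying the $N$ shifts gives an outer product in $\res_Y\chi_\lambda^N$ each of whose factors is $\Phi_{z,m}^M$ times a non-zero character. Hence $\res_Y\chi_\lambda^{Nr}$ covers as soon as $Mr\ge\ccn(\Phi_{z,m};S_m)$. The result follows from Lemma~\ref{reach}(1).
\end{proof}

Let $H(z)=-\sum z_i\log z_i$ denote the entropy of a probability vector $z$.

\begin{lemma}\label{entropy}
Suppose that $z$ has at least two entries. As $m\to\infty$, we have $\ccn(\Phi_{z,m};S_m)\le(1+o(1))\log m/H(z)$. If $z=(1-v;v)$ with $v<1/2$, then $H(z)$ can be replaced by $2H(z)$.
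\end{lemma}

\begin{proof}
Let $z_1,z_2,\dots$ be the entries of $z$. For $r$ divisible by $q$, let $Q$ be the number of words of length $r$ in which the letter $i$ occurs $z_ir$ times. Then $\log Q=(H(z)+o(1))r$, so it suffices to show that $\Phi_{z,m}^r$ covers when $Q\ge qm$.

Split $\mathbb Z/q$ into intervals of lengths $z_iq$, and let $\phi$ send each residue to the index of its interval. Let $\omega\in(\mathbb Z/q)^r$ contain every residue equally often. The $q$ words $(\phi(\omega_1+a),\dots,\phi(\omega_r+a))$, $a\in\mathbb Z/q$, are distinct. In each position, exactly $z_iq$ of them have the letter $i$. If $\omega$ is chosen uniformly, each of these words is uniform among the $Q$ words above. By the union bound, we can choose $m/q$ disjoint families of this kind, one after another. Label $m$ points by the resulting words. Each position defines a Young subgroup with blocks of sizes $z_im$, and these $r$ subgroups intersect trivially. As $\Phi_{z,m}$ reaches each of them, Lemma~\ref{reach}(2) applies.

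For the second assertion, note that $\chi_{(m-vm,1^{vm})}\preceq\Phi_{z,m}$. Every box $(i,j)$ of a partition of $m$ has $\min\{i,j\}\le\sqrt m$. By Theorem~\ref{T4}, the $t$-th power therefore covers if $\{0,1\}^t$ has at least $\sqrt m$ words of each parity with weight at most $vt$. This holds when $\binom{t}{\lfloor vt\rfloor-1}\ge\sqrt m$, and so for some $t=(1+o(1))\log m/(2H(z))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
The case of equality is part of Theorem~\ref{T2}. For the inequality, we may assume that $\lambda_1\ge\lambda'_1$. By Lemma~\ref{bprop}(3), $b(n,k)$ decreases weakly in $k$, so we may also assume that $k=\min\{n-\lambda_1,\lfloor n/2\rfloor\}$. Proposition~\ref{shallow} now gives the last assertion of the theorem.

Suppose that there are counterexamples for arbitrarily large $n$. By Theorem~\ref{T2} and Propositions~\ref{shallow} and~\ref{near}, they satisfy $\lambda_1<3n/4$ and $\lambda_1+\lambda_2<(1-2^{-14})n$. Pass to a subsequence along which all the limits $x_i,y_j$ exist. Then $y_1\le x_1\le3/4$ and $x_1+x_2<1$. Since $b(n,k)\ge\log_2n$, Lemma~\ref{dust} shows that $\Sigma=1$. Put $p=\min\{1-x_1,1/2\}$ and $H_0=H(p,1-p)$. Then $k/n\to p$, and $\binom nk^{b(n,k)}\ge n!$ gives
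\begin{equation}\label{lower}
b(n,k)\ge(1-o(1))\log n/H_0.
\end{equation}

\textbf{Case I}: The vector $(x;y)$ has at least three non-zero entries. If $x_1\ge1/2$, it properly refines $(1-p,p)$. If $x_1<1/2$, its entropy is at least $\log(1/x_1)>\log2$. In both cases $H_0<H(x;y)\le\infty$. Choose $H_1$ and $\delta>0$ with $H_0<(1-2\delta)H_1$ and $H_1<H(x;y)$. Keep a sufficiently large finite number of the non-zero $x_i$ and $y_j$, rescale them to have sum $1$, and approximate by rationals. This gives a vector $z$ that satisfies the inequalities in Lemma~\ref{slice} and has $H(z)\ge H_1$.

\medskip

\textbf{Case II}: There are exactly two non-zero entries. As $x_1+x_2<1$, they are $x_1=1-p$ and $y_1=p$. Put $H_1=3H_0/2$ and $\delta=1/10$. Take $z=(1-v;v)$ with $v<1/2$ rational. If $v$ is close enough to $p$, then $z$ satisfies the inequalities in Lemma~\ref{slice} and $2H(z)\ge H_1$.

\medskip

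In either case, Lemmas~\ref{slice} and~\ref{entropy} give
$$\ccn(\chi_\lambda;S_n)\le(1+o(1))\frac{\log n}{(1-2\delta)H_1}.$$
By \eqref{lower}, this is less than $b(n,k)$ for large $n$, a contradiction.
\end{proof}

\end{document}
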